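# Many-User Multiple Access with Fast Fading: A Matching Converse and the Exact Minimum Energy-per-Bit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider multiple access with a fixed payload per user, a per-user error criterion, and a fixed number $\mu$ of users per channel use. For the real fast-fading Gaussian channel with gains known at the receiver, we determine the minimum energy exactly, for every payload, every $\mu$ and every sufficiently small target error. It equals $E_1/(1-\mu\,\mathrm{mmse}_1)$, where $E_1$ is the energy that one user needs with a simplex code in Gaussian noise, and $\mathrm{mmse}_1$ is the error in estimating that user's codeword. The main step is a converse that holds for all codes at every code length and matches spatially coupled approximate message passing (AMP). The converse also applies to the unfaded channel with random user activity. There it shows that, at high energy, no choice of variances for the Gaussian codebook entries and no decoder improves on the scheme of Liu, Pascual Cobo and Venkataramanan.

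## 1 Introduction

Suppose that $L$ users share $n$ uses of the real channel

$$y_i=\sum_{\ell=1}^L h_{i\ell}\,c_\ell(i)+z_i,\qquad i\in[n].\tag{1}$$

Here $z$ is standard Gaussian noise, and the codeword $c_\ell$ has energy at most $E$ and carries $k$ bits, so that $E_b/N_0=E/(2k)$. With $h_{i\ell}\equiv1$, this is the Gaussian multiple access channel (GMAC). If the $h_{i\ell}$ are i.i.d. standard Gaussian and known only to the receiver, it is the *fast-fading GMAC*, the real counterpart of fast Rayleigh fading.

Polyanskiy [2] asked for the least energy-per-bit that attains a given per-user error when $k$ and the user density $\mu=L/n$ are fixed and $n\to\infty$. Spatially coupled codes with AMP decoding give the best known achievability bounds [4, 5]. Liu, Pascual Cobo and Venkataramanan [1] extended these bounds to randomly active users. The standard converses either remove all the other users or apply Fano's inequality [2, 3, 6]. Neither argument accounts for the interference left by users who are decoded incorrectly, so neither matches the AMP bounds. We prove a converse that accounts for this interference exactly.

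### 1.1 Main Contributions

i) Theorem 1 is a finite-length converse. At sufficiently high energy, the per-user error is at least the value given by the smallest fixed point of state evolution. For always-active users on the fast-fading GMAC, it covers every code, including time division, sparse spreading and unequal energies.

ii) Theorem 2 shows that spatially coupled AMP attains this bound. Corollary 1 then gives the minimum energy-per-bit in closed form. To our knowledge, no matching bounds have been published for a fixed-payload many-user problem in which interference has a nonzero cost.

iii) On the unfaded GMAC with random activity, the same theorems show that the scheme of [1, Theorem 2] is optimal among all codebook matrices with independent centered Gaussian entries.

| Problem | Channel | Activity | Codes allowed | $\gamma$ |
|---|---|---|---|---|
| P1 | Fast fading | $\alpha=1$ | All codes | $2EM/(M-1)$ |
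| P2 | Fast fading | $\alpha<1$ | Each user's codewords have disjoint supports (all codes if $M=1$) | $E$ |
| P3 | Unfaded | Any $\alpha$ | Independent centered Gaussian entries, arbitrary variances, expected energy at most $E$ | $E$ if $\alpha<1$; $2E$ if $\alpha=1$ |

*Table 1: The problems solved by Theorem 2. Here $M=2^k$, $\alpha$ is the probability that a user is active, and $\gamma$ is the budget in (3).*

The results have two limits. They require the energy to exceed a threshold that depends on $(M,\alpha)$, and we do not compute this threshold. They also leave open the unfaded GMAC with arbitrary deterministic codes, where orthogonal signaling beats our formula at low density.

### 1.2 Related Work

**Many-user bounds.** Achievability and converse bounds appear in [1–5] for the GMAC and in [6, 7] for quasi-static fading. They show that interference is almost cancelled at low density. Corollary 1 gives the exact cost that remains under fast fading. For a single unfaded user, Mulgund [8] proved that the simplex is optimal at every energy. We do not need that result.

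**CDMA and the replica formula.** The fixed-point equation (4) goes back to Tanaka [9] and Guo and Verdú [10]. It was justified for dense Gaussian ensembles in [11, 12]. Sparse spreading and optimized signatures were studied by the replica method in [13, 14]. These works treat particular ensembles in the large-system limit. Theorem 1 holds simultaneously for all variance profiles and all system sizes.

**Spatial coupling.** Our achievability proof is a direct application of state evolution [15] and threshold saturation [16, 17], following [1, 4].

**Cavity method.** The converse uses Talagrand's cavity interpolation [18] and the Nishimori identity [19]. Identity (14) is a finite-size form of the MMSE relation in [12], and Lemma 5 is in the spirit of [20, 21]. Overlaps need not concentrate for an arbitrary code. The new step is to bound their fluctuations by the extra errors that such a code must make.

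### 1.3 Performance Metrics

Let $\mathcal W=[M]$ with $M\ge2$ if $\alpha=1$. If $0<\alpha<1$, let $\mathcal W=\{0\}\cup[M]$ with $M\ge 1$, where message $0$ means silence. The messages $W_\ell$ are i.i.d. with law $\pi$, where $\pi_0=1-\alpha$ and $\pi_w=\alpha/M$ for $w\in[M]$. The per-user probability of error is

$$\mathrm{PUPE}=\frac1L\sum_{\ell=1}^L\mathbb P(\widehat W_\ell\ne W_\ell).\tag{2}$$

It counts missed detections, false alarms and active user errors. For each problem in Table 1, $\mathrm{PUPE}^*(\mu,E)$ is the limit superior, as $n\to\infty$, of the least PUPE with $L=\lceil\mu n\rceil$.

**Notation.** We write $\mathsf N$ for Gaussian laws and $\Phi$ for the standard Gaussian distribution function. The entropy of $\pi$ in nats is $\mathsf H$. Positive constants $c,C$ depend only on $(M,\alpha)$, and $U\asymp V$ means $cV\le U\le CV$.

## 2 Finite-Length Converse Bound

### 2.1 Gaussian Designs

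A *Gaussian design* is an array $A=(a_{\ell w}(i))$, independent of the messages and the noise. The vectors $(a_{\ell w}(i))_{w\in\mathcal W}$ are centered Gaussian and independent over $(\ell,i)$. If $\alpha=1$, their covariances are arbitrary. If $\alpha<1$, we require $a_{\ell0}=0$ and independence over $w$ as well. The receiver observes $A$ and $y=\sum_\ell a_{\ell W_\ell}+z$.

The *edges* are all pairs of messages if $\alpha=1$, and the pairs $\{0,w\}$ if $\alpha<1$. Put $D_{\ell i}(w,v)=\mathbb E(a_{\ell w}(i)-a_{\ell v}(i))^2$. For a non-edge we have $D_{\ell i}(w,v)=D_{\ell i}(0,w)+D_{\ell i}(0,v)$, so we regard $D_{\ell i}$ as a vector indexed by edges. A bar over such a vector denotes the average of its entries. Define

$$p_{\ell i}=\overline{D_{\ell i}},\qquad \delta_\ell=\sum_ip_{\ell i}^2 .$$

The design has *budget* $\gamma$ if

$$\sum_ip_{\ell i}\le\gamma\quad\text{for every }\ell.\tag{3}$$

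Every code in Table 1 gives a Gaussian design with the stated budget. On the fading channel, take $a_{\ell w}(i)=h_{i\ell}c_{\ell w}(i)$. For P1, use $\sum_{w<v}|c_w-c_v|^2\le M\sum_w|c_w|^2$.

### 2.2 The Converse

For a vector $\Gamma$ indexed by edges, take a constellation $(s_w)$ with squared edge lengths $\Gamma$. If $\alpha<1$, take $s_0=0$ and the other points orthogonal. Observe $s_W$ in standard Gaussian noise. Let $\rho(\Gamma)$ be the MAP error probability, and let $m_{wv}(\Gamma)=\mathbb P(W=w,W'=v)$, where $W'$ is a posterior sample. Define the vector $\mathbf m(\Gamma)$ by

$$\mathbf m(\Gamma)\cdot D=\tfrac12\sum_{w,v}m_{wv}(\Gamma)D(w,v).$$

For a scalar $x$, write $\rho(x)=\rho(x\mathbf 1)$ and $m(x)=\mathbf m(x\mathbf 1)\cdot\mathbf 1$. Then $x\,m(x)$ is the MMSE of $s_W$. Let $\tau_*$ be the smallest solution of

$$\tau=1+\mu\gamma\,m(\gamma/\tau),\tag{4}$$

and put $\kappa=1-\Phi(\sqrt\gamma/2)$.

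**Theorem 1 (Finite-length converse).** *There are $\gamma_0,c>0$, depending only on $(M,\alpha)$, with the following property. Let $\gamma\ge\gamma_0$, $0<\mu\le\gamma$ and $L\ge\mu n$. Every Gaussian design with budget $\gamma$, under every decoder, satisfies*

$$\mathrm{PUPE}\ \ge\ \rho(\gamma/\tau_*)+\frac{c\kappa}{L}\sum_{\ell=1}^L\min\{\delta_\ell,\kappa\}.\tag{5}$$

The proof is given in Section 4. A design can depart from (4) only through fluctuations in the interference seen by its users. These have two sources. Some users may concentrate their energy on few channel uses, and those users pay for it through fading. The errors may also come in bursts, which add to the error probability directly. We show that these two costs exceed any gain from the fluctuations.

**Remarks.**

1. The last term in (5) shows that a sequence of codes attaining $\rho(\gamma/\tau_*)$ must have $\delta_\ell\to0$ for all but a vanishing fraction of users. Thus spreading over a bounded number of channel uses is strictly suboptimal in the range of Theorem 2.
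2. We prove the inequality (12), which is linear in the number of users. If the receiver is told the active set, we can average over that set. The converse for P1 therefore holds for any activity distribution, with $\mu$ the expected number of active users per channel use and errors counted per expected active user.

## 3 Asymptotic Achievability and the Exact Tradeoff

### 3.1 Coding Scheme

For P3 we use the scheme of [1, Section 3]. For P1, let $(s_w)$ be a centered regular simplex of energy $E$ in dimension $M'=M-1$. For P2, let $s_0=0$ and $s_w=\sqrt E\,e_w$ in dimension $M'=M$. In both cases all edges have squared length $\gamma$.

Let $\mathsf B$ be the $(\omega,\Lambda)$ base matrix. It has $\mathsf R=\Lambda+\omega-1$ rows and $\Lambda$ columns, with $\mathsf B_{\mathsf{rc}}=1/\omega$ for $\mathsf c\le\mathsf r<\mathsf c+\omega$ and zeros elsewhere. Split the users into $\Lambda$ equal blocks. Split the channel uses into blocks $(j,\mathsf r)\in[M']\times[\mathsf R]$ of size $n'=n/(M'\mathsf R)$. Divisibility is arranged by dropping $O(1)$ channel uses and adding $O(1)$ simulated users.

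A user in block $\mathsf c$ sends $\sqrt{\mathsf B_{\mathsf{rc}}/n'}\,s_w(j)$ in each channel use of block $(j,\mathsf r)$. Its energy is $|s_w|^2\le E$. With $X_\ell=s_{W_\ell}$ and $G_{i\ell}=h_{i\ell}\sqrt{\mathsf B_{\mathsf r(i)\mathsf c(\ell)}/n'}$, the output is $y_i=\sum_\ell G_{i\ell}X_{\ell,j(i)}+z_i$.

### 3.2 AMP Decoding and State Evolution

Starting from $X^0=0$ and $\hat z^{-1}=0$, the decoder computes

$$\hat z_i^t=y_i-\sum_\ell G_{i\ell}X^t_{\ell,j(i)}+b_i^t\hat z_i^{t-1},\qquad S^t_{\ell j}=X^t_{\ell j}+\sum_{i:\,j(i)=j}\frac{\tau^t_{\mathsf c(\ell)}}{\phi^t_{\mathsf r(i)}}G_{i\ell}\hat z^t_i .\tag{6}$$

The next estimate $X^{t+1}_\ell$ is the posterior mean of $s_W$ when $S^t_\ell$ is observed in Gaussian noise of variance $\tau^t_{\mathsf c(\ell)}$. The correction coefficient is

$$b_i^{t+1}=\frac1{n'}\sum_\ell\mathsf B_{\mathsf r(i)\mathsf c(\ell)}\frac{\tau^t_{\mathsf c(\ell)}}{\phi^t_{\mathsf r(i)}}\,\frac{\partial X^{t+1}_{\ell,j(i)}}{\partial S^t_{\ell,j(i)}}.$$

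With $\mu_{\rm in}=\mu\mathsf R/\Lambda$ and $\psi^0_{\mathsf c}=\alpha E$, the variances are

$$\phi^t_{\mathsf r}=1+\mu_{\rm in}\sum_{\mathsf c}\mathsf B_{\mathsf{rc}}\psi^t_{\mathsf c},\qquad \frac1{\tau^t_{\mathsf c}}=\sum_{\mathsf r}\frac{\mathsf B_{\mathsf{rc}}}{\phi^t_{\mathsf r}},\qquad\psi^{t+1}_{\mathsf c}=\gamma\,m(\gamma/\tau^t_{\mathsf c}).\tag{7}$$

We use two known results.

*State evolution* [15, Theorem 1], in the form of [1, Section 6.1]. Let $\mathbf M$ have i.i.d. $\mathsf N(0,1/n)$ entries. Form the iterates $\mathbf e^t=\mathbf Mf_t(\mathbf h^t)$ and $\mathbf h^{t+1}=\mathbf M^\top g_t(\mathbf e^t)$, each with its averaged-Jacobian correction. The maps $f_t,g_t$ are Lipschitz and act row by row. They may depend on a block index and on independent i.i.d. side variables. Then, within each block, the rows of $\mathbf e^t$ and $\mathbf h^{t+1}$ converge in empirical distribution to centered Gaussians independent of the side variables. Their covariances are $\lim f_t^\top f_t/n$ and $\lim g_t^\top g_t/n$.

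To apply this, take $\mathbf M=(h_{i\ell})/\sqrt n$. For a user in block $\mathsf c$, give $f_t$ the $(j,\mathsf r)$ entry $\sqrt{M'\mathsf R\mathsf B_{\mathsf{rc}}}\,(X^t_{\ell j}-X_{\ell j})$. For a channel use in block $(j,\mathsf r)$, give $g_t$ the $(j',\mathsf c)$ entry $-\mathbb 1\{j'=j\}\sqrt{M'\mathsf R\mathsf B_{\mathsf{rc}}}\,(\tau^t_{\mathsf c}/\phi^t_{\mathsf r})\hat z_i^t$. Substitution, using $\sum_{\mathsf r}\mathsf B_{\mathsf{rc}}\tau^t_{\mathsf c}/\phi^t_{\mathsf r}=1$, recovers (6) with

$$\hat z^t_i=z_i-\mathbf e^t_{i,(j,\mathsf r)},\qquad S^t_{\ell j}=X_{\ell j}-\mathbf h^{t+1}_{\ell,(j,\mathsf c)}.$$

By the symmetry of the constellation, each coordinate carries a fraction $1/M'$ of the estimation error. Hence $S_\ell^t-X_\ell$ is asymptotically $\mathsf N(0,\tau^t_{\mathsf c}I)$. The MAP decision boundaries are null sets, so the MAP decision based on $S^t_\ell$ has limiting PUPE $\Lambda^{-1}\sum_{\mathsf c}\rho(\gamma/\tau^t_{\mathsf c})$. For P3, the same expression follows from [1, Theorem 2].

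*Threshold saturation* [16, Theorem 1], in the form of [1, Lemma 1]. Let $\tau^{\rm pot}(\mu)$ be the largest minimizer over $\tau\ge1$ of

$$\mathcal U_\mu(\tau)=\mu\,I(W;s_W+\sqrt\tau Z)+\tfrac12\left(\ln\tau-1+1/\tau\right),\tag{8}$$

where $Z$ is standard Gaussian. Fix $\mu',\eta>0$. If $\omega$ and $\Lambda$ are large enough and $\mu_{\rm in}\le\mu'$, then $\limsup_t\max_{\mathsf c}\tau_{\mathsf c}^t\le\tau^{\rm pot}(\mu')+\eta$. This applies to the simplex because it is a translate of an orthogonal constellation, and (7) is monotone in $\mu_{\rm in}$ and $\psi^0$.

### 3.3 Asymptotic Error Analysis

**Theorem 2 (Exact error probability).** *There is $E_0=E_0(M,\alpha)$ such that, in each of P1–P3,*

$$\mathrm{PUPE}^*(\mu,E)=\rho(\gamma/\tau_*)\qquad\text{whenever } E\ge E_0\text{ and }0<\mu\le\frac{\ln E-2\ln\ln E}{2\mathsf H}.\tag{9}$$

*Proof.* Theorem 1 gives the lower bound. The largest minimizer $\tau^{\rm pot}$ is upper semicontinuous in $\mu$, so Section 3.2 gives $\mathrm{PUPE}^*\le\rho(\gamma/\tau^{\rm pot})$. It remains to show that $\tau^{\rm pot}=\tau_*$.

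By the I-MMSE relation, $2\tau^2\,\mathcal U_\mu'(\tau)=\tau-1-\mu\gamma m(\gamma/\tau)$. Hence $\tau^{\rm pot}$ solves (4). Also $\mathcal U_\mu(\tau^{\rm pot})\le\mathcal U_\mu(1)\le\mu\mathsf H$, so $\tau^{\rm pot}\le eE/\ln^2E$. The Bhattacharyya bound $m(x)\le Ce^{-x/8}$ and (4) then give $\tau^{\rm pot}\le1+1/\gamma$ for large $E$. On $[1,1+1/\gamma]$, the right side of (4) is a contraction by Lemma 1(b) below, so there is only one solution in that interval. ∎

The density range in (9) is best possible to first order. By Fano's inequality, an error that vanishes as $E\to\infty$ requires $\mu\mathsf H\le(\frac12+o(1))\ln(1+\mu E)$.

**Corollary 1 (Minimum energy-per-bit).** *Fix $k\ge1$ and $\mu>0$, and let $\alpha=1$. For every sufficiently small target PUPE $\epsilon$, the minimum energy-per-bit over all codes for the fast-fading GMAC is*

$$\left(\frac{E_b}{N_0}\right)^{*}=\frac{M-1}{4Mk}\cdot\frac{x}{1-\mu\,x\,m(x)},\qquad\text{where }\ 1-\mathbb E\big[\Phi(Z+\sqrt{x/2})^{M-1}\big]=\epsilon.\tag{10}$$

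*Proof.* The condition on $x$ reads $\rho(x)=\epsilon$. With $x=\gamma/\tau_*$, equation (4) reads $\gamma=x/(1-\mu xm(x))$. For large $x$, Lemma 1 shows that this expression is increasing and that $\rho$ is strictly decreasing. Since $\mathrm{PUPE}^*$ is non-increasing in $E$, we can invert (9). ∎

## 4 Proof of Theorem 1

### 4.1 Preliminaries

Throughout, $\gamma$ is large. We write $U\lesssim V$, or $U=\tilde O(V)$, if for every $\eta>0$ we have $|U|\le\kappa^{-\eta}V$ once $\gamma\ge\gamma_0(M,\alpha,\eta)$. The bound must be uniform in $n$, $L$, $\mu\le\gamma$ and the design. This notation absorbs powers of $\gamma$. We often use the following consequence of Hölder's inequality.

**(H)** If $0\le U\le C$, $\mathbb EU\lesssim\kappa^b$, and $\|V\|_r\lesssim v$ for every fixed $r$, then $\mathbb E[U|V|]\lesssim\kappa^bv$.

For positive weights $\mathbf x=(x_w)$, put $\varphi(\mathbf x)=\sum_wx_w-\max_wx_w$. Let $\mathsf n$ be the standard Gaussian density. For any constellation with squared distances $\mathsf d=(\mathsf d_{wv})$, put

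$$R(\mathbf x,\mathsf d)=\int\varphi\big((x_w\mathsf n(y-s_w))_w\big)\,dy.$$

Thus $R(\pi,\mathsf d)$ is the MAP error probability. Let $R_e$ be the same quantity for the two endpoints of an edge $e$. Call $\mathsf d$ *regular* if it is within a fixed constant $C_0$ of $\gamma$ on edges and of $2\gamma$ on non-edges.

**Lemma 1.** *The following hold for regular $\mathsf d$ and weights in a fixed compact subset of $(0,\infty)^{\mathcal W}$.*

*(a) $R_e,\,-R_e',\,R_e''\asymp\kappa$. Moreover, $R-\sum_eR_e$ and its first two derivatives in $\mathsf d$ are $\tilde O(\kappa^{4/3})$.*

*(b) For $w\ne v$, we have $m_{wv}\le C\kappa$, and its first two derivatives are $\tilde O(\kappa)$. On edges, $m_{wv}\ge c\kappa$.*

*Proof.* For $e=\{w,v\}$ and $b=\ln(x_w/x_v)$,

$$R_e'(t)=-\sqrt{\frac{x_wx_v}{8\pi t}}\,\exp\Big(-\frac t8-\frac{b^2}{2t}\Big),$$

which gives the first claim. Write $f_w=x_w\mathsf n(y-s_w)$. Inclusion–exclusion gives $\varphi(f)=\sum_{|S|\ge2}(-1)^{|S|}\min_{w\in S}f_w$. A non-edge contributes at most $\int\sqrt{f_wf_v}\le Ce^{-\gamma/4}$. A set with at least three elements contributes at most $\int(f_uf_vf_w)^{1/3}\le Ce^{-\gamma/6}$. This bounds the remainder in (a).

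For (b), note that $m_{wv}=\int f_wf_v/\sum_uf_u$. The integrand is at most $\min(f_w,f_v)$. It is at least

$$\frac1{|\mathcal W|}\min(f_w,f_v)-\sum_{u\ne w,v}\min(f_u,f_v,f_w).$$

Both $m_{wv}$ and the remainder in (a) are finite sums of expectations of bounded functions of the log-likelihood ratios. These ratios are Gaussian, with mean and covariance linear in $\mathsf d$ and covariance eigenvalues $\asymp\gamma$. Differentiating their density and applying (H) gives the derivative bounds. ∎

By Lemma 1, the right side of (4) maps $[1,1+1/\gamma]$ into itself. Put $x_*=\gamma/\tau_*$ and $u_*=1-1/\tau_*$. Then $u_*=\mu x_*m(x_*)\lesssim\kappa$. Define

$$\theta=\frac{-\rho'(x_*)}{m(x_*)+u_*x_*m'(x_*)}\asymp1,\qquad r_*=\rho(x_*)+\theta u_*x_*m(x_*)=\rho(\gamma)+\tilde O(\kappa^2).\tag{11}$$

Let $r_\ell$ be the MAP error probability of user $\ell$. We will prove, for all $L$ and $n$,

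$$\sum_\ell r_\ell+\theta u_*^2\,n\ \ge\ Lr_*+c\kappa\sum_\ell\min\{\delta_\ell,\kappa\}.\tag{12}$$

This implies (5), because $r_*-\theta u_*^2/\mu=\rho(x_*)$.

**Replicas.** Let $W^0$ be the vector of transmitted messages, and let $W^1,W^2,\dots$ be independent posterior samples. Put $z^b=y-\sum_\ell a_{\ell W^b_\ell}$. The replicas $W^0,W^1,\dots$ are exchangeable given $(y,A)$, so every $z^b$ is standard Gaussian. Define

$$u_i=\mathbb E\,\mathrm{Var}(z_i\mid y,A)=\mathbb E[z_i^0(z_i^0-z_i^1)],\qquad Q_i^{bb'}=\tfrac12\sum_\ell D_{\ell i}(W^b_\ell,W^{b'}_\ell),$$

and write $Q_i=Q_i^{01}$.

For fixed message vectors, $\Delta_i^b=z_i^0-z_i^b$ is a Gaussian function of row $i$ of $A$. We have $\mathrm{Var}\,\Delta^1_i=2Q_i^{01}$ and $\mathrm{Cov}(\Delta_i^1,\Delta_i^2)=Q_i^{01}+Q_i^{02}-Q_i^{12}$. The posterior weight of $W^1$ is proportional to $e^{-|z^0-\Delta^1|^2/2}$. Gaussian integration by parts in row $i$ therefore gives, for any polynomial $T(z^0,\Delta^1)$,

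$$\mathbb E[\Delta^1_iT]=\mathbb E\Big[T\big(2Q_i^{01}z_i^1-(Q_i^{01}+Q_i^{02}-Q_i^{12})z_i^2\big)+2Q_i^{01}\frac{\partial T}{\partial\Delta_i^1}\Big].\tag{13}$$

Taking $T=z_i^0$ and using exchangeability, we obtain

$$u_i=\mathbb E[Q_i\,z_i^0z_i^1].\tag{14}$$

### 4.2 Reduction to Nearly Optimal Users

Revealing a user's message is equivalent to deleting that user, and it cannot increase any other user's error. Delete, one at a time, any user whose current error is at least $r_*+\kappa^2$. It suffices to prove (12), with $c\le1$, for the system that remains. We may therefore assume that every user satisfies

$$r_\ell\le\rho(\gamma)+\tilde O(\kappa^2),\qquad\mathbb P(W_\ell^0\ne W_\ell^1)\le2r_\ell\le C\kappa.\tag{15}$$

Until Section 4.5, fix a user $\ell$ and drop its index. Let $r^0\le r$ be its error when all other users are deleted. Put $\Gamma^0=\sum_iD_i$.

**Lemma 2.** *We have $\delta+|\Gamma^0-\gamma\mathbf 1|^2\lesssim\kappa$ and $r-r^0\lesssim\kappa^2$. Moreover, $r^0\ge\rho(\Gamma^0)+c\kappa\delta$.*

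*Proof.* Let $\underline\rho=\rho$ if $\alpha=1$, and $\underline\rho=\sum_eR_e$ if $\alpha<1$. In the second case,

$$0\le\varphi(\mathbf x)-\sum_{w\ne0}\min(x_0,x_w)\le\sum_{0<w<v}\min(x_w,x_v).$$

Thus any constellation with squared edge lengths $\Gamma$ has error at least $\underline\rho(\Gamma)$, and $\underline\rho(\gamma)=\rho(\gamma)+\tilde O(\kappa^2)$. We claim that

$$\underline\rho(\Gamma)\ge\underline\rho(\gamma)+\underline\rho'(\gamma)(\bar\Gamma-\gamma)+c\kappa\min\{|\Gamma-\gamma\mathbf 1|^2,1\}.\tag{16}$$

Let $t=\gamma-\min_e\Gamma_e$, and choose $C_1$ and then $C_0$ large. There are three cases.

- If $t\ge C_1$, the shortest edge alone gives $\underline\rho\ge c\kappa e^{t/8}$, while the right side is at most $C\kappa(1+t)$.
- If $t<C_1$ and some entry exceeds $\gamma+C_0$, the right side is negative.
- Otherwise, $\Gamma$ is regular and (16) follows from the Hessian bound in Lemma 1(a).

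Apply (16) to the user's random squared edge lengths $\mathsf d_e$. By (3) and (15), we get $r-r^0\lesssim\kappa^2$ and $\mathbb E\min\{(\mathsf d_e-\gamma)^2,1\}\lesssim\kappa$. A quadratic polynomial $Y$ in Gaussian variables satisfies $\mathbb E\min\{Y^2,1\}\ge c\min\{\mathbb EY^2,1\}$, by hypercontractivity and the Paley–Zygmund inequality. Since

$$\mathbb E(\mathsf d_e-\gamma)^2=(\Gamma^0_e-\gamma)^2+2\sum_iD_i(e)^2,$$

the first claim follows.

Finally, expand $R(\pi,\mathsf d)$ to second order about $\mathbb E\mathsf d$. The edge variances sum to at least $2\delta$, and every variance is at most $C\delta$. The array $\mathsf d$ is regular except with probability $Ce^{-c/\sqrt\delta}$. Lemma 1(a) now gives the last claim. ∎

Call an event *negligible* if its probability is at most $C_r\delta^r$ for every fixed $r$. By Cauchy–Schwarz and $\delta\lesssim\kappa$, such events contribute $\tilde O(\delta^{10})$ to the expectations below.

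If $|\xi_i|\le Cp_i$ and $P$ is a fixed polynomial, the centered sum $\sum_i\xi_i(P(z_i)-\mathbb EP(z_i))$ has $L^r$ norm at most $C_r\sqrt\delta$. It therefore exceeds $\delta^{1/4}$ in absolute value only on a negligible event. For quadratic $P$, it is subexponential at scale $\sqrt\delta$. We apply these facts to

$$\|z\|_p^2=\sum_ip_iz_i^2,\qquad\chi(z)=\sum_{w,v}\Big|\sum_iD_i(w,v)(z_i^2-1)\Big|.$$

For $d=a_v-a_w$ with $v\ne w$, a Gaussian integral in each coordinate gives

$$\mathbb E_a\,e^{d\cdot z-|d|^2/2}\le2e^{\chi(z)},\qquad\mathbb E_a\,e^{(d\cdot z-|d|^2/2)/2}\le Ce^{-\gamma/8+\chi(z)}.\tag{17}$$

Here $\mathbb E_a$ averages over this user's codebook only.

### 4.3 Heavily Loaded Channel Uses

The *cavity system* is the system with our user deleted. Write $\sigma$ for the other users' messages, $z(\sigma)$ for the corresponding residual, and $\nu$ for their posterior in this system. Let $\langle\cdot\rangle$ denote the average under $\nu$.

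Under $\mathbb E^c$, the vector $\sigma^0$ is the transmitted one, $\sigma^1,\sigma^2,\dots$ are drawn from $\nu$, and $z^b=z(\sigma^b)$. Let $u_i^c\le u_i$ be the cavity analogue of $u_i$. Call the cavity observation *tame* if $\langle e^{\chi(z)}\rangle\le2$. The complementary event is negligible.

**Lemma 3.** *We have $\sum_ip_iu_i^c\lesssim\kappa$.*

*Proof.* Let $f$ be the density of the cavity output given the other codebooks. Let $\mathbf C(y)$ be the covariance of $z$ under $\nu$, so that $\nabla^2\ln f=\mathbf C-I$.

Fix a codebook $a$ with regular distances $\mathsf d$. Let $J(t)$ be the MAP error when $ta_W$ is received in noise of density $f$, and $\sqrt{1-t^2}\,a_W$ is received in independent standard Gaussian noise. Then

$$J(t)=\int R\big(\mathbf x(y),(1-t^2)\mathsf d\big)\,dy,\qquad x_w(y)=\pi_wf(y-ta_w).$$

Put $\beta_{wv}=x_wx_v\,\partial_{x_w}\partial_{x_v}R$. The rows of $\beta$ sum to zero by homogeneity. For $w\ne v$, supermodularity of $\varphi$ gives $\beta_{wv}\ge0$, and Gaussian integration by parts gives $\beta_{wv}=-2\,\partial R/\partial\mathsf d_{wv}$. Differentiate in $t$ and integrate by parts in $y$. With $d=a_w-a_v$,

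$$\begin{aligned}J'(t)&=\sum_{w<v}\int\beta_{wv}\Big[t|d|^2+d\cdot\big(\nabla\ln f(y-ta_v)-\nabla\ln f(y-ta_w)\big)\Big]dy\\&=\sum_{w<v}\int_0^t\!\!\int\beta_{wv}\;d^\top\mathbf C(y-ta_w+t'd)\,d\;dy\,dt'.\end{aligned}$$

Every term is nonnegative. Keep only the edges and $t\le\gamma^{-2}$, and substitute $y'=y-ta_w+t'd$. Each ratio $x_{v'}/(\pi_{v'}f(y'))$ has the form $\langle e^{-\Delta\cdot z-|\Delta|^2/2}\rangle$. Here $\Delta$ is a combination of codeword differences with coefficients at most $\gamma^{-2}$, so

$$\mathrm{Var}_a(\Delta\cdot z)\le C\gamma^{-4}(\gamma+\chi(z)),\qquad \mathbb E|\Delta|^2\le C\gamma^{-3}.$$

For tame $y'$, these ratios therefore tend to $1$ in probability over $a$, uniformly as $\gamma\to\infty$. By Lemma 1(a), with conditional probability $1-o(1)$ the codebook is regular and $\beta_e\ge c\kappa f(y')$.

The second moment of $d^\top\mathbf C(y')d$ over $a$ is at most three times its squared mean. Hence this event carries at least half of the mean $\sum_iD_i(e)\mathbf C_{ii}(y')$. For irregular codebooks we still have $J(1)\ge J(0)$. Averaging gives

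$$r-r^0\ge c\kappa\gamma^{-4}\Big(\sum_ip_iu_i^c-\tilde O(\delta^{10})\Big),$$

and Lemma 2 completes the proof. ∎

Let $P_i=\sum_jp_{ji}$ be the total *load* of channel use $i$.

**Lemma 4.** *We have $\min\{1,\kappa(P_i-p_i)\}\lesssim u_i^c$.*

*Proof.* For $j\ne\ell$, put $t_j=a_{jW_j}(i)-\mathbb E[a_{jW_j}(i)\mid y,A,W_{-j}]$. Let $T=\sum_jt_j$ and $S=\sum_j\mathbb Et_j^2$. Then $\mathbb E[T\mid y,A,W_\ell]=0$ and $\mathbb E[Tz_i]=-S$. By Cauchy–Schwarz, $S^2\le u_i^c\,\mathbb ET^2$.

Lemma 1(b), applied when the codebook of user $j$ is regular, gives $\mathbb Et_j^2\ge c\kappa p_{ji}$. Each $t_j$ is a function of $(z,a_j,W_j)$, so the $t_j$ are independent given $z$. Hence

$$\mathbb ET^2\le S+\Big(\sum_j\big\|\mathbb E[t_j\mid z]\big\|_2\Big)^2.$$

Write $t_j=-\sum_{v\ne W_j}q_vd_v(i)$, where $d_v=a_{jv}-a_{jW_j}$ and $q_v\propto\pi_ve^{d_v\cdot z-|d_v|^2/2}$. Integration by parts in $a_j(i)$ gives

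$$|\mathbb E[t_j\mid z]|\le Cp_{ji}\,\mathbb E\Big[(1-q_{W_j})\big(|z_i|+\max_v|d_v(i)|\big)\,\Big|\,z\Big].$$

The second bound in (17) and Hölder's inequality show that the $L^2$ norm of this is $\tilde O(\kappa p_{ji})$. Thus $\mathbb ET^2\lesssim S+S^2$, and $\min\{1,S\}\lesssim u_i^c$. ∎

Call $i$ *heavy* if $P_i>\kappa^{-1/10}$, and *light* otherwise. Lemmas 3 and 4 give

$$\kappa^{9/10}\lesssim u_i\ \text{ for heavy }i,\qquad\sum_{i\text{ heavy}}p_i\lesssim\kappa^{1/10}.\tag{18}$$

For light $i$, (14), (15) and (H) give

$$\mathbb EQ_i+\mathbb E[Q_i(z_i^0)^2]+u_i\lesssim\kappa^{9/10}.\tag{19}$$

The user's *effective squared edge lengths* are $\Gamma=\sum_i(1-u_i)D_i$. By (18) and (19), $|\Gamma-\Gamma^0|\lesssim\kappa^{1/10}$. In particular, $\Gamma$ is regular.

### 4.4 Adding One User to the Cavity System

We measure fluctuations of the interference by

$$H_\xi(z,z')=\sum_i\xi_i\big[z_i(z_i-z_i')-u_i\big].$$

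The arguments are $(z^0,z^1)$ unless shown. Let $F$ be the supremum of $\mathbb EH_\xi^2$ over all $\xi$ with $|\xi_i|\le p_i$ that vanish on heavy $i$. Put

$$s=\sum_{i\text{ heavy}}p_iu_i,\qquad N=F+\kappa^{1/10}s+\kappa^{9/10}\delta.$$

For heavy $i$, splitting at $(z_i^0)^2=8\gamma$ and using (18) gives $\mathbb E[(z_i^0)^2(z_i^0-z_i^1)^2]\lesssim u_i$. Cauchy–Schwarz, (18) and (19) then show that, whenever $|\xi_i|\le Cp_i$,

$$\mathbb EH_\xi^2\lesssim N,\qquad\sum_ip_i^2u_i\lesssim N.\tag{20}$$

**Change of measure.** Suppose that our user sends $w$, and put $d_v=a_v-a_w$. The full posterior of $(v,\sigma)$ is $\pi_v\mathcal L_v(\sigma)\nu(\sigma)/\mathcal Z$, where

$$\mathcal L_v(\sigma)=e^{d_v\cdot z(\sigma)-|d_v|^2/2},\qquad\mathcal Z=\sum_v\pi_v\langle\mathcal L_v\rangle\ge\pi_w.$$

The corresponding full residual is $z(\sigma)-d_v$. Let $q$ be the posterior of our user's message, and let $\mathbb 1_{wv}$ indicate the event $\{W^0_\ell=w,\,W^1_\ell=v\}$. For a function $T$ of the cavity observation and $(\sigma^0,\sigma^1)$,

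$$\mathbb E[T\,\mathbb 1_{wv}]=\mathbb E^c[T\,G_{wv}(\sigma^1)],\qquad G_{wv}(\sigma)=\pi_w\pi_v\,\mathbb E_a[\mathcal L_v(\sigma)/\mathcal Z].\tag{21}$$

By (17), $G_{wv}\le Ce^{\chi}$. By (17) and Jensen's inequality, $G_{ww}\ge c$ for tame observations. So, for $T\ge0$,

$$\mathbb E^c[T\,\mathbb 1_{\rm tame}]\le C\,\mathbb E[T\,\mathbb 1_{ww}].\tag{22}$$

The full and cavity residuals agree when $v=w$. Hence $\mathbb E^cH_\xi^2\lesssim N$, and $\mathbb E^cH^2_\xi\lesssim F+\delta^{10}$ if $\xi$ vanishes on heavy $i$.

With $\xi_i=p_i\mathbb 1\{i\text{ light}\}$, the light part of $\|z^0-z^1\|_p^2$ is $H_\xi(z^0,z^1)+H_\xi(z^1,z^0)+o(1)$. By (18), the heavy part is $o(1)$ outside a negligible event. Therefore

$$\mathbb P^c\big(\|z^0-z^1\|_p^2>\tfrac12\big)\lesssim F+\delta^{10}.\tag{23}$$

**The good event.** Let $\mathcal G$ be the event that the cavity observation is tame, $\chi(z^0)\le1$, and $\nu(\|z-z^0\|_p^2\le\frac12)\ge\frac12$. By (23), $\mathbb P(\mathcal G^c)\lesssim F+\delta^{10}$. Let $\mathcal N=\{\sigma:\|z(\sigma)-z^0\|_p^2\le1\}$. On $\mathcal G$, the posterior mass outside $\mathcal N$ obeys a stronger bound.

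**Lemma 5.** *We have $\mathbb E^c\big[\mathbb 1_{\mathcal G}\langle e^\chi\,\mathbb 1_{\mathcal N^c}\rangle\big]\lesssim\kappa^{1/4}F+\delta^{10}$.*

*Proof.* Put $Y_b=\|z^b-z^0\|_p^2$ and $\zeta_b=\|z^b\|_p^2-\sum_ip_i$. Given the codebooks and $\sigma^0$, the set $\mathcal N$ does not depend on $z^0$. Hence $\partial\nu(\mathcal N^c)/\partial z_i^0=-\mathrm{Cov}_\nu(\mathbb 1_{\mathcal N^c},z_i)$. Integrating by parts in $z^0$ gives

$$\mathbb E^c[\zeta_0\,\nu(\mathcal N^c)]=\tfrac12\,\mathbb E^c\,\mathrm{Cov}_\nu\big(\mathbb 1_{\mathcal N^c},\ \|z-z^0\|_p^2-\|z\|_p^2\big).$$

In terms of replicas, this says

$$\mathbb E^c\big[\mathbb 1\{Y_2\le1<Y_1\}(Y_1-Y_2)\big]=\mathbb E^c\big[\mathbb 1\{Y_1>1\}(2\zeta_0+\zeta_1-\zeta_2)\big].$$

The left side is at least $\frac14\mathbb E^c[\mathbb 1_{\mathcal G}\,\nu(\mathcal N^c)]$. The right side is at most $4\delta^{1/4}\,\mathbb P^c(Y_1>1)+\tilde O(\delta^{10})$. Now use (23), and note that $\chi\le1$ outside a negligible event. ∎

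**Error on the bad event.** Define

$$\phi_w(q)=(1-q_w)\,\frac{1-\max_vq_v}{1-|q|^2}.$$

The fraction lies in $[\frac12,1]$. It is Lipschitz on the simplex, because near a vertex $v$ it equals $(2-t-t^{-1}\sum_{v'\ne v}q_{v'}^2)^{-1}$ with $t=1-q_v$. Also $\sum_wq_w\phi_w(q)=1-\max_vq_v$, so $r=\mathbb E\phi_W(q)$. Put

$$B=\mathbb E[\phi_W(q)\mathbb 1_{\mathcal G^c}],\qquad X=\sum_{w,v}\mathbb E^c\big(G_{wv}(\sigma^1)-m_{wv}(\Gamma)\big)^2.$$

Thus $B$ is the part of the user's error incurred outside $\mathcal G$, and $\mathbb P(W^0_\ell\ne W^1_\ell,\ \mathcal G^c)\le2B$. By (21),

$$\big|\mathbb E[T\,\mathbb 1_{wv}]-m_{wv}(\Gamma)\,\mathbb E^cT\big|\le\big(X\,\mathbb E^cT^2\big)^{1/2}.\tag{24}$$

Finally, set $\mathrm{Err}=\kappa^{1/4}F+\kappa^{21/20}(\delta+s)$. Since $\sqrt{\delta N}\le\kappa^{1/20}\delta+\kappa^{-1/20}N$, we have

$$\kappa\big(N+\sqrt{\delta N}\big)\lesssim\mathrm{Err}.\tag{25}$$

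**Lemma 6.**

*(a) $X\lesssim B+\kappa^{1/4}F+\kappa^2(\delta+s)$. In particular, $X\lesssim N$.*

*(b) For $w\ne v$ and $|\xi_i|\le Cp_i$,*

$$\mathbb E\Big[\mathbb 1_{wv}\sum_i\xi_iz_i^0z_i^1\Big]=m_{wv}(\Gamma)\sum_i\xi_i(1-u_i)+\tilde O\big(N+\sqrt{\delta N}\big).$$

*(c) $r\ge\rho(\Gamma)+c\kappa\delta+B-\tilde O(\mathrm{Err})$.*

*Proof.* In Steps 1–3, condition on the cavity observation, on $\sigma^0$ and on $W_\ell=w$. Assume that $\mathcal G$ holds.

**Step 1: truncation.** Let $\tilde\nu=\nu(\cdot\mid\mathcal N)$, so that $\tilde\nu\le2\nu$. Define $\tilde{\mathcal Z},\tilde q,\tilde G$ using $\tilde\nu$ in place of $\nu$. Write $\mathcal Z=\nu(\mathcal N)\tilde{\mathcal Z}+\mathcal Z'$. Then $\|q-\tilde q\|_1\le2\mathcal Z'/\pi_w$, and $|\mathcal Z-\tilde{\mathcal Z}|/\mathcal Z\le2\nu(\mathcal N^c)+\mathcal Z'/\pi_w$. By (17),

$$\mathbb E_a\|q-\tilde q\|_1+\big\langle|G_{wv}-\tilde G_{wv}\mathbb 1_{\mathcal N}|\big\rangle\le C\langle e^\chi\,\mathbb 1_{\mathcal N^c}\rangle.\tag{26}$$

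Lemma 5 bounds the average of the right side.

**Step 2: interpolation.** Let $K_i$ be the covariance matrix of $(d_v(i))_{v\ne w}$, and put $\Sigma=\sum_i(1-u_i)K_i$. Since $\Gamma$ is regular, $\Sigma\succeq I$. Take an independent $g\sim\mathsf N(0,\Sigma)$, and let $\nu'=\mathsf N(0,I_n)$. For $v\ne w$, define

$$U^t_v=\sqrt{1-t}\,g_v-\frac{1-t}2\Sigma_{vv}+\ln\int e^{\sqrt t\,d_v\cdot z}\,d\tilde\nu-\ln\int e^{\sqrt t\,d_v\cdot z}\,d\nu'.$$

The last logarithm equals $t|d_v|^2/2$. So $U^1$ is the vector of log-likelihood ratios for $\tilde q$, and $U^0$ is the corresponding vector for the single-user channel $\Gamma$.

Let $\phi$ be $\phi_w$, or $q_v$ with $v\ne w$, viewed as a function of the log-likelihood ratios. In both cases $|\phi|+|\nabla\phi|\le C(1-q_w)$. Put $\Psi(t)=\mathbb E_{a,g}\,\phi(U^t)$.

We use replicas from $\tilde\nu$ and from $\nu'$, each carrying a label $v$. Under $\langle\cdot\rangle_t$ they are independent, and the law of each is tilted by $e^{\sqrt t\,d_v\cdot z}$. The *discrepancy* of replicas $z,z'$ with labels $v,v'$ is

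$$\sum_iK_i(v,v')\,(z_iz_i'-\iota_i).$$

Here $\iota_i=1$ if $z$ and $z'$ are the same replica, $\iota_i=1-u_i$ if they are distinct replicas from $\tilde\nu$, and $\iota_i=0$ otherwise.

For a function $T$ of finitely many replicas, the derivative of $\mathbb E[\phi(U^t)\langle T\rangle_t]$ is a finite sum, with constant coefficients, of terms

$$\mathbb E\big[\partial^\beta\phi(U^t)\,\langle T\cdot\text{discrepancy}\rangle_t\big],\qquad|\beta|\le2.\tag{27}$$

To see this, attach an independent $\zeta\sim\mathsf N(0,\sum_iu_iK_i)$ to each replica from $\tilde\nu$. Attach an independent $\zeta'\sim\mathsf N(0,\sum_iK_i)$ to each replica from $\nu'$. Then $U_v^t$ is the difference of the log-partition functions of the Gaussian fields

$$\sqrt t\,d_v\cdot z+\sqrt{1-t}\,(g_v+\zeta_v)\qquad\text{and}\qquad\sqrt t\,d_v\cdot z+\sqrt{1-t}\,\zeta_v'.$$

The discrepancies are exactly the $t$-derivatives of the covariances of these fields, so Gaussian integration by parts gives (27). Averaging over $g$ makes $\phi$ smooth for $t<1$, and the rule can be iterated.

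**Step 3: bounds on the derivatives.** Each term of $\Psi^{(j)}$ contains $j$ discrepancies and at most $2j$ derivatives of $\phi$. We bound it using four observations.

- The tilts do not depend on $g$. Moving all but one derivative onto the density of $g$ costs at most $(1-t)^{1/2-j}$ times a polynomial in $\Sigma^{-1/2}g$.
- On $\mathcal N$, the variable $d_v\cdot(z-z^0)$ has bounded variance. By Jensen's inequality, the tilt density of each fixed replica from $\tilde\nu$ has bounded moments of every fixed order.
- Put $\varsigma=\sum_iK_i(v,v)\ge\gamma-1$. Centering $z$ at $z^0$ writes $U^t_v$ as $\sqrt t\,d_v\cdot z^0+\sqrt{1-t}\,g_v-\varsigma/2$ plus a remainder with bounded exponential moments of every fixed order. The Gaussian part has variance $\varsigma+O(1)$, because $\chi(z^0)\le1$. Hölder's inequality gives $\mathbb E[1-q_w(U^t)]\le C\sum_v\mathbb Ee^{U^t_v/2}\lesssim\kappa$.
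- A tilted replica from $\nu'$ is a standard Gaussian vector shifted by $\sqrt t\,d_v$. Hence, for fixed replicas from $\tilde\nu$, each discrepancy has $L^r$ norm at most $C_r\mathcal D$, where

$$\mathcal D=\sqrt\delta+\sum_z\Big[\chi(z)+\Big(\sum_ip_i^2z_i^2\Big)^{1/2}\Big]+\sum_{z\ne z'}\max_{v,v'}\big|H_{K(v,v')}(z,z')\big|.$$

The sums run over those replicas and over pairs of distinct replicas. By (H),

$$|\Psi^{(j)}(t)|\lesssim\kappa\,(1-t)^{1/2-j}\int\mathcal D^j\,d\tilde\nu^{\otimes},\qquad j=1,2,3,\tag{28}$$

where $\tilde\nu^{\otimes}$ is the product law of the replicas involved.

We have $\mathbb E^c\mathcal D^2\lesssim\delta+N$. On $\mathcal G$, with all replicas in $\mathcal N$, every $H$ term is at most $C\gamma$ in absolute value. The average of $\mathcal D^3$ on this event is therefore $\tilde O(\delta^{3/2}+N)$.

**Step 4: proof of (a).** Let $v\ne w$ and $\sigma\in\mathcal N$. Apply (27) once, with $\phi=q_v$ and one replica of label $v$ held at $\sigma$. After multiplication by $\pi_w$, the endpoints of the interpolation are $m_{wv}(\Gamma)$ and $\tilde G_{wv}(\sigma)$. Step 3 gives

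$$\mathbb E^c\big[\mathbb 1_{\mathcal G}\mathbb 1_{\mathcal N}(\sigma^1)\big(\tilde G_{wv}(\sigma^1)-m_{wv}(\Gamma)\big)^2\big]\lesssim\kappa^2(\delta+N).$$

Both $G$ and $\tilde G$ are bounded outside a negligible event. By (26) and Lemma 5, the rest of the contribution of $\mathcal G$ to $X$ is $\tilde O(\kappa^{1/4}F+\delta^{10})$. On $\mathcal G^c$, (21) gives

$$\mathbb E^c[G_{wv}^2\mathbb 1_{\mathcal G^c}]\le C\,\mathbb E[\mathbb 1_{wv}\mathbb 1_{\mathcal G^c}]+\tilde O(\delta^{10})\le CB+\tilde O(\delta^{10}),$$

and $m_{wv}^2\,\mathbb P(\mathcal G^c)\lesssim\kappa^2N$. The case $v=w$ follows from $G_{ww}=\pi_w-\sum_{v\ne w}\langle G_{wv}\rangle$. Finally, $B\le\mathbb P(\mathcal G^c)\lesssim N$. This proves (a).

**Step 5: the mean of $H_\xi$.** On the event $\mathbb 1_{wv}=1$, the full and cavity versions of $H_\xi$ differ by $\sum_i\xi_iz_i^0d_v(i)$. For $v\ne w$, integration by parts in $a(i)$, followed by (15) and (H), gives

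$$\Big|\mathbb E\Big[\mathbb 1_{wv}\sum_i\xi_iz_i^0d_v(i)\Big]\Big|\le C\sum_ip_i^2\,\mathbb E\big[\mathbb 1_{wv}|z_i^0|(|z_i^1|+|z_i^2|)\big]\lesssim\kappa\delta.\tag{29}$$

The full version has mean zero. Summing (24) over all $(w,v)$ therefore gives

$$|\mathbb E^cH_\xi|\lesssim\sqrt{XN}+\kappa\delta\lesssim N.\tag{30}$$

**Step 6: second-order expansion.** By Taylor's formula,

$$\Psi(1)=\Psi(0)+\Psi'(0)+\tfrac12\Psi''(0)+\tfrac12\int_0^1(1-t)^2\Psi'''(t)\,dt.$$

The integral converges by (28). At $t=0$ there is no tilt. Thus $\Psi'(0)$ and $\frac12\Psi''(0)$ are averages of a linear form $\mathcal A$ and a quadratic form $\mathcal B$ in the discrepancies. Their coefficients are fixed combinations of the numbers $\mathbb E\,\partial^\beta\phi(U^0)$. As in Lemma 1, these numbers and their derivatives in $\Gamma$ are $\tilde O(\kappa)$.

Now average over the cavity system. Removing the restrictions to $\mathcal G$ and $\mathcal N$ from the three Taylor terms costs $\tilde O(\kappa N)$. This follows from (23), since all discrepancies are at most $C\gamma$ outside a negligible event. Using (26) and Lemma 5, we get

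$$\mathbb E[\phi(q)\mathbb 1_{\mathcal G}\mid W_\ell=w]=\mathbb E\phi(U^0)+\mathbb E^c[\mathcal A+\mathcal B]+\tilde O\big(\kappa^{1/4}F+\kappa N+\kappa\delta^{3/2}\big).\tag{31}$$

Each discrepancy has mean $0$ or $-\mathbb E^cH_{K(v,v')}$. So $\mathbb E^c\mathcal A\lesssim\kappa N$ by (30). Also $\mathbb E^c\mathcal B\lesssim\kappa(\delta+N)$.

**Step 7: proof of (b).** Taking $\phi=q_v$ in (31) gives $\mathbb E\mathbb 1_{wv}=m_{wv}(\Gamma)+\tilde O(N)$. Next apply (24) to

$$T=\sum_i\xi_i\big(z_i^0z_i(\sigma^1)-1+u_i\big)=\sum_i\xi_i\big((z_i^0)^2-1\big)-H_\xi.$$

It satisfies $\mathbb E^cT\lesssim N$ and $\mathbb E^cT^2\lesssim\delta+N$. Finally, (29) replaces the cavity residual by the full residual.

**Step 8: proof of (c).** Take $\phi=\phi_w$ in (31) and average over $w$, including in $\mathcal B$. This gives

$$r=B+\rho(\Gamma)+\mathbb E^c\mathcal B+\tilde O(\mathrm{Err}).$$

The same expansion applies when all other users are deleted. Then $\nu$ is concentrated at the residual $z^0$, and we use $0$ in place of $u_i$. Writing $\mathcal B^0$ for the resulting form,

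$$r^0=\rho(\Gamma^0)+\mathbb E\mathcal B^0+\tilde O(\kappa\delta^{3/2}).$$

Lemma 2 therefore gives $\mathbb E\mathcal B^0\ge c\kappa\delta$.

The discrepancies in $\mathcal B^0$ have $L^2$ norm $O(\sqrt\delta)$. Each differs from its counterpart in $\mathcal B$ by $\tilde O(\sqrt N)$ in $L^2$. For replicas from $\nu$, the difference is a signed sum of at most three $H$ terms. For a mixed pair, it is $\sum_iK_i(v,v')(z_i-z_i^0)z_i'$ with $z'\sim\nu'$, and (20) bounds its variance. For two replicas from $\nu'$, it is zero.

The coefficients of the two forms differ by $\tilde O(\kappa|\Gamma-\Gamma^0|)=\tilde O(\kappa^{11/10})$. Hence

$$\mathbb E^c\mathcal B-\mathbb E\mathcal B^0\lesssim\kappa\big(N+\sqrt{\delta N}\big)+\kappa^{11/10}\delta\lesssim\mathrm{Err}.$$

This proves (c). ∎

### 4.5 Bounding the Fluctuations

We now restore the user indices. The next lemma bounds the total fluctuation by quantities that appear as surplus terms in the final inequality.

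**Lemma 7.** *We have $\sum_\ell F_\ell\lesssim\kappa^{9/10}\sum_\ell(\delta_\ell+s_\ell)+\kappa^{-1/5}\sum_\ell B_\ell$.*

*Proof.* For light $i$, put $V_i=\mathrm{Var}\,Q_i$. We bound $F_\ell$ in terms of the $V_i$, and then $V_i$ in terms of the $X_j$.

Fix $\ell$ and a vector $\xi$ allowed in the definition of $F_\ell$. Since $\mathbb EH_\xi=0$, identity (13) with $T=z_i^0H_\xi$ gives

$$\mathbb EH_\xi^2=\mathbb E\Big[H_\xi\sum_i\xi_iz_i^0\big(2Q_i^{01}z_i^1-(Q_i^{01}+Q_i^{02}-Q_i^{12})z_i^2\big)\Big]+2\sum_i\xi_i^2\,\mathbb E[Q_i(z_i^0)^2].$$

The last term is $\tilde O(\kappa^{9/10}\delta_\ell)$ by (19). In the first term, replace each $Q_i^{bb'}$ by its mean. Outside a negligible event, $\sum_ip_{\ell i}(z_i^b)^4\le C\gamma$. By Cauchy–Schwarz over $i$, the inner sum changes by a quantity with second moment $\tilde O(\sum_{i\text{ light}}p_{\ell i}V_i+\delta_\ell^{10})$.

After the replacement, (19) shows that the inner sum has standard deviation $\tilde O(\kappa^{9/10}\sqrt{\delta_\ell+F_\ell})$. Taking the supremum over $\xi$ and absorbing the $F_\ell$ terms gives

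$$F_\ell\lesssim\kappa^{9/10}\delta_\ell+\sum_{i\text{ light}}p_{\ell i}V_i.\tag{32}$$

Now fix a light $i$. Write $Q_i=\sum_jQ_{ji}$ with $Q_{ji}=\frac12D_{ji}(W_j^0,W_j^1)$. Let $T_j$ be $Q_i-Q_{ji}$ minus its mean. By (15), $\mathrm{Var}\,Q_{ji}\le C\kappa p_{ji}^2$. In the cavity system of user $j$, (22) gives

$$\mathbb E^cT_j^2\lesssim V_i+\kappa p_{ji}^2+\delta_j^{10}.$$

Sum (24) over $(w,v)$ and use $\mathbb ET_j=0$. This gives $|\mathbb E^cT_j|\le C(X_j\,\mathbb E^cT_j^2)^{1/2}$. A second use of (24) gives $|\mathbb E[T_jQ_{ji}]|\le Cp_{ji}(X_j\,\mathbb E^cT_j^2)^{1/2}$.

We have $V_i=\sum_j(\mathrm{Var}\,Q_{ji}+\mathbb E[T_jQ_{ji}])$ and $\sum_jp_{ji}\le\kappa^{-1/10}$. By Cauchy–Schwarz over $j$,

$$V_i\lesssim\kappa\sum_jp_{ji}^2+\kappa^{-1/10}\sum_jp_{ji}\big(X_j+\delta_j^{10}\big).\tag{33}$$

Sum (32) over $\ell$ and insert (33). The load bound and (3) give

$$\sum_\ell F_\ell\lesssim\kappa^{9/10}\sum_\ell\delta_\ell+\kappa^{-1/5}\sum_\ell X_\ell.$$

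Now apply Lemma 6(a). The term $\sum_\ell F_\ell$ reappears on the right with coefficient $\tilde O(\kappa^{1/20})$, so it can be absorbed. ∎

### 4.6 Completing the Proof

We combine the identities (14) using the multipliers

$$\lambda_i=\frac{\theta u_*^2}{\max\{u_i,\,u_*/3\}}.$$

They satisfy $\lambda_i\lesssim\kappa$ and $\lambda_iu_i\le\theta u_*^2$.

**Lemma 8.** *Every user satisfies*

$$\rho(\Gamma)+\sum_i\lambda_i(1-u_i)\,\mathbf m(\Gamma)\cdot D_i\ \ge\ r_*+c\kappa s.\tag{34}$$

*Proof.* We first note that

$$\lambda_i(1-u_i)\ge\theta\Big[2u_*-u_*^2-u_i+\frac{(u_i-u_*)^2}{2(u_i+u_*)}\Big].$$

For $u_i\ge u_*/3$, this follows from $u_*^2/u=2u_*-u+(u-u_*)^2/u$. For $u_i<u_*/3$, the left side is at least $\frac52\theta u_*$, and the right side is at most $\frac52\theta u_*$.

Put $S=\sum_ip_i(u_i-u_*)^2/(u_i+u_*)$ and $\Delta=\sum_i(u_*-u_i)D_i$. Then

$$\sum_i(2u_*-u_*^2-u_i)D_i=u_*\Gamma+(1-u_*)\Delta.$$

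Define $\psi(\Gamma)=\rho(\Gamma)+\theta u_*\,\mathbf m(\Gamma)\cdot\Gamma$. By Lemma 1(b), the left side of (34) is at least

$$\psi(\Gamma)+\theta(1-u_*)\,\mathbf m(\Gamma)\cdot\Delta+c\kappa S.\tag{35}$$

Let $t=|\Gamma-x_*\mathbf 1|$. Lemma 1 and symmetry among the edges give

$$\psi(\Gamma)\ge r_*+\psi'(x_*)(\bar\Gamma-x_*)+c\kappa t^2,\qquad\mathbf m(\Gamma)\cdot\Delta\ge m(x_*)\bar\Delta-\tilde O(\kappa t|\Delta|).$$

By (3), $\bar\Delta=\bar\Gamma-(1-u_*)\overline{\Gamma^0}\ge\bar\Gamma-x_*$. The choice of $\theta$ in (11) makes $\psi'(x_*)+\theta(1-u_*)m(x_*)=0$. So the linear terms in (35) have a nonnegative sum.

By Cauchy–Schwarz, (18) and (19),

$$|\Delta|^2\le CS\sum_ip_i(u_i+u_*)\lesssim\kappa^{1/10}S.$$

The cross term $\tilde O(\kappa t|\Delta|)$ is therefore absorbed by $c\kappa(t^2+S)$, and (35) is at least $r_*+c\kappa S$. For heavy $i$, (18) gives $u_i\ge2u_*$. Hence $S\ge s/6$. ∎

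By (14), Lemma 6(b) and (25),

$$\theta u_*^2n\ge\sum_i\lambda_iu_i=\sum_\ell\Big[\sum_i\lambda_i(1-u_i)\,\mathbf m(\Gamma_\ell)\cdot D_{\ell i}+\tilde O(\mathrm{Err}_\ell)\Big].$$

Add Lemma 6(c) for each user and apply Lemma 8. This gives

$$\sum_\ell r_\ell+\theta u_*^2n\ge Lr_*+\sum_\ell\big[c\kappa(\delta_\ell+s_\ell)+B_\ell-\tilde O(\mathrm{Err}_\ell)\big].\tag{36}$$

By Lemma 7,

$$\sum_\ell\mathrm{Err}_\ell\lesssim\kappa^{1/20}\sum_\ell\big[\kappa(\delta_\ell+s_\ell)+B_\ell\big].$$

For $\gamma\ge\gamma_0(M,\alpha)$, the error terms in (36) are at most half of the surplus terms. This proves (12), and hence Theorem 1. ∎

## 5 Conclusion and Future Work

For the real fast-fading GMAC with always-active users, formula (10) gives the minimum energy-per-bit over all codes, for every payload, every density and all sufficiently small target errors. Spatially coupled simplex codes with AMP decoding attain it. For the unfaded GMAC with random activity, the scheme of [1] is optimal at high energy among all codebooks with independent centered Gaussian entries.

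Several questions remain open. An explicit value of $\gamma_0$ would show how far the formula extends toward moderate error rates. With unknown activity, unrestricted codebooks can be affinely dependent, and the smoothing in Lemma 6 then fails. We have also not treated complex codewords. For deterministic codes on the unfaded channel, Gaussian integration by parts over the codebook is unavailable. The replica analysis in [14] suggests that the answer there involves tight frames.
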